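\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pol}[1]{\langle #1\rangle_-}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Equivariant Chow rings of bow varieties,\\ Hikita duality and Kirwan surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find generators and relations, over $\Z$, for the equivariant Chow ring of every Cherkis bow variety of finite type $A$ with a torus fixed point. Rationally this ring is the pure part of the equivariant cohomology. For the Hamiltonian torus we identify it with the coordinate ring of the fixed subscheme of the mirror, so Hikita's conjecture holds for all these varieties once cohomology is replaced by the Chow ring. For the same torus we give a necessary and sufficient condition for equivariant Kirwan surjectivity. It depends only on the column sums. It holds for all $3$-row bow varieties and fails for some $4$-row ones, whose equivariant cohomology has odd classes.
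\end{abstract}

\section{Introduction}

Cherkis's bow varieties \cite{Ch} were given an algebraic description by Nakajima and Takayama \cite{NT}. They include the type $A$ quiver varieties and, unlike these, form a class closed under 3d mirror symmetry. This led Rim\'anyi and Shou \cite{RS} to study their equivariant cohomology.

We consider the finite type $A$ bow varieties $X=X(\lambda,\mu)$ with row sums $\lambda=(\lambda_1,\dots,\lambda_m)$ and column sums $\mu=(\mu_1,\dots,\mu_n)$. These are vectors of nonnegative integers with the same sum $N$. The torus $\T=A\times\C^\times$ acts on $X$, and $A=(\C^\times)^n$ is its Hamiltonian part. Following \cite{Ji}, we call $X$ \textbf{pointful} if some $\{0,1\}$-matrix has these row and column sums. Up to Hanany--Witten isomorphism, every finite type $A$ bow variety with a fixed point is of this kind.

If $\mu$ is weakly decreasing, then $X$ is a quiver variety. Its cohomology is generated by tautological classes, with relations found by De Concini--Procesi, Tanisaki and Brundan--Ostrik \cite{DP,Ta,BO}. Hikita \cite{Hi} recognized this ring as the coordinate ring of the fixed subscheme of the mirror. The equivariant form of his conjecture was studied in \cite{KTWWY}, and the recent preprint \cite{OA} proves it for all Nakajima varieties. Krylov and Perunov \cite{KP} treat the topology of $X$ when $\mu_j\le\mu_i+1$ for all $i<j$.

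For other $\mu$ these results do not apply. Ji \cite{Ji} showed that $H^*(X)$ can have odd classes and that $H^*_\T(X)$ need not embed in the cohomology of the fixed points. He also proved that $H_\T^*(X)$ is even for pointful $X$ with $m=2$. This left open what the relations among tautological classes are, whether these classes generate $H^*_\T(X)$, and whether $H^*_\T(X)$ is always even. We answer these questions.

Let $\Lambda$ be the polynomial ring over $\Z[a_1,\dots,a_n,\hbar]=CH^*_\T(pt)$ on the coefficients of monic polynomials $P_1(t),\dots,P_m(t)$ of degrees $\lambda_1,\dots,\lambda_m$. It maps to $CH_\T^*(X)$ by sending $P_k$ to the polynomial whose roots are the Chern roots of the $k$-th tautological bundle. Define $[u]_d$ for $d\in\Z$ by $[u]_0=1$ and $[u]_d=(u+d\hbar)[u]_{d-1}$. For $1\le i\le n$ and $K\subset\{1,\dots,m\}$ put
\[
R_{i,K}(t)=\prod_{k\notin K}P_k\bigl(t+|K\cap[1,k]|\,\hbar\bigr)\ \prod_{j\le i}[t-a_j]_{|K|-\mu_j}.
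\]
Rational functions of $t$ are always expanded at $t=\infty$. We write $\pol f$ for the ideal generated by the coefficients of the negative powers of $t$ in $f$. Cohomology has rational coefficients.

\begin{theorem}[proved in \S\ref{schow}]\label{chow}
For all $\lambda$ and $\mu$,
\[CH^*_\T(X)=\Lambda\Big/\sum_{i,K}\pol{R_{i,K}}.\]
The cycle map identifies $CH^*_\T(X)_\Q$ with the pure part $\bigoplus_kW_kH^k_\T(X)$. The same holds for $A$ after setting $\hbar=0$.
\end{theorem}

Zero entries of $\lambda$ can be deleted without changing $X$. Having done so, let $X^!$ be the affine bow scheme of the mirror diagram, taken over the space of its complex parameters $a_1,\dots,a_n$. Let $A^!$ be its Hamiltonian torus.

\begin{theorem}[proved in \S\ref{smirror}]\label{hikita}
We have $CH_A^*(X)\otimes\C=\C[(X^!)^{A^!}]$ as quotients of $(\Lambda/\hbar)\otimes\C$.
\end{theorem}

So the cohomological form of Hikita's statement holds exactly when the Kirwan map $\Lambda_\Q\to H_A^*(X)$ is onto. For $\eta\in\Z^k$, let $\OO(\eta)$ be the line bundle on the full flag variety $Fl_k$, normalized so that $H^0(\OO(\eta))=V_\eta$ for weakly decreasing $\eta$. Put
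\[d(\eta)=\max\{e: H^e(T^*Fl_k,\OO(\eta))\ne0\}.\]

\begin{theorem}[proved in \S\ref{scoh}]\label{kirwan}
Let $X$ be pointful.
\begin{itemize}
\item[(a)] The Kirwan map to $H_A^*(X)$ is onto if and only if $d(\mu_J)<|J|$ for every nonempty subsequence $\mu_J$ of $\mu$. In that case $H^*_\T(X)=CH^*_\T(X)_\Q$ as well.
\item[(b)] This condition holds if $\mu_j\le\mu_i+3$ for all $i<j$. In particular it holds if $m\le3$.
\item[(c)] Both $H^*_\T(X)$ and $H_A^*(X)$ have nonzero odd classes if $\mu$ has a subsequence
\[(p,q,r)\text{ with }p+2\le q\le r-2\quad\text{or}\quad(p,q,r,s)\text{ with }\max(p,q)+4\le\min(r,s).\]
\item[(d)] Suppose that $n\le3$, or that the entries of $\mu$ differ pairwise by at least $2n$. Then the condition in (a) holds if and only if neither pattern in (c) occurs.
\end{itemize}
\end{theorem}

Thus we obtain the whole equivariant cohomology ring for at most three rows. This bound is sharp, since $X((2,2,1,1),(0,2,4))$ is pointful and falls under (c). The odd classes come from open Richardson varieties, all of which appear in fixed loci of pointful bow varieties (Corollary~\ref{univ}). Appendix~\ref{app} reduces $d(\eta)$ to a finite computation. We do not determine the non-pure part of $H^*_\T(X)$, or the complete list of minimal patterns violating (a).

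\section{Bow Varieties and Lattices}\label{sdef}

Suppose first that all $\mu_j>0$. Let $S_\mu\subset\gl_N$ consist of the matrices with blocks of sizes $\mu_i\times\mu_j$ of the following shape. The diagonal blocks are companion matrices, the blocks above them vanish outside their first row, and the blocks below them vanish outside their last column. By \cite[\S\S2--3]{Ji}, $X$ is the preimage of $S_\mu$ under the moment map $T^*Fl_\lambda\to\gl_N$. Zero entries of $\mu$ are handled by the isomorphism $X(\lambda,\mu)\cong X((\lambda,n),\mu+(1,\dots,1))$ of \cite[\S2]{Ji}.

Let $z$ be the coordinate on $\PP^1$, and let $e_1,\dots,e_n$ be the basis of $\OO^n$. We use the following known description.

\begin{proposition}[{\cite[Appendix B]{Ji}, \cite[\S2]{BFN}}]\label{moduli}
$X$ parametrizes the following data on $\PP^1$:
\begin{itemize}
\item subsheaves $\OO^n=E_0\supset\dots\supset E_m$ such that $T_k=E_{k-1}/E_k$ is supported at $0$, is killed by $z$, and has dimension $\lambda_k$;
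\item subbundles $E_m=F^0\supset\dots\supset F^n=0$ with $F^{j-1}/F^j\cong\OO(-\mu_j)$ and $F^j|_\infty=\langle e_{j+1},\dots,e_n\rangle$.
\end{itemize}
\end{proposition}

Indeed, $E_m|_{\mathbb A^1}$ has exactly one basis adapted to $F$ whose matrix has a Gauss decomposition $u_+z^\mu hu_-$ with $u_\pm$ and $h$ equal to $1$ at $\infty$. Ji's generalized Mirkovi\'c--Vybornov isomorphism identifies these matrices with $S_\mu$ by writing the operator $z$ on $E_0/E_m$ in a suitable basis. The $T_k$ are the tautological bundles, and $\T$ acts so that $e_j$ has weight $a_j$ and $z$ has weight $\hbar$.

\begin{remark}\label{fixed}
A subtorus of $A$ divides $\{1,\dots,n\}$ into blocks $J_b$ of equal weights. The data above are fixed exactly when they split accordingly. So the fixed locus is
\[\bigsqcup_{\sum_b\lambda^b=\lambda}\ \prod_bX(\lambda^b,\mu_{J_b}).\]
Suppose that $X$ is pointful. Restricting a $\{0,1\}$-matrix to a set $J$ of columns gives a pointful $X(\lambda',\mu_J)$. It is open and closed in the fixed locus whose blocks are $J$ and singletons.
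\end{remark}

\begin{remark}\label{gale}
Let $\mu^+$ be the decreasing rearrangement of $\mu$, and put $\mathbb V=\bigotimes_k\wedge^{\lambda_k}\C^n$. By the Gale--Ryser theorem, $X$ is pointful if and only if $\mu^+\le\lambda^t$ in dominance order. In that case, by positivity of Kostka numbers, every partition $\kappa\le\mu^+$ can be built by adding vertical strips of sizes $\lambda_1,\dots,\lambda_m$ in turn. Equivalently, $V_\kappa\subset\mathbb V$.
\end{remark}

We now write $X$ as a unipotent quotient of an open subset of a tower of Grassmannians. The device of adding a large dominant coweight is familiar from \cite{BFN}.

A \textbf{lattice} is a free $\C[z]$-submodule of rank $n$ in $\C[z^{\pm1}]^n$ which generates it over $\C[z^{\pm1}]$. Gluing a lattice to $\C[z^{-1}]^n$ gives a vector bundle on $\PP^1$, trivialized away from $0$. Fix $\nu\in\Z^n$ with $\nu_n>N+m$ and $\nu_j-\nu_{j+1}>N$, and let
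\[L=\bigoplus_jz^{\mu_j+\nu_j}\C[z]e_j.\]
Let $C$ be the set of lattices $E$ with $\sum_jz^{\nu_j}(E\cap\langle e_j,\dots,e_n\rangle)=L$, the spans being taken over $\C[z^{\pm1}]$. By descending induction on $j$, such an $E$ has a unique basis of the form
\begin{equation}\label{basis}
f_j=z^{\mu_j}e_j+\sum_{l>j}c_{lj}f_l,\qquad c_{lj}\in\langle z^{-1},\dots,z^{-(\nu_j-\nu_l)}\rangle_\C,
\end{equation}
and every choice of the $c_{lj}$ occurs. So $C$ is an affine space. If $L$ is taken as the base point of the affine Grassmannian, then $C$ is the orbit of $z^{-\nu}L$ under the lower triangular Iwahori subgroup.

Let $Y$ be the variety of chains of lattices $E_m\subset\dots\subset E_0$ such that $E_m\in C$ and $T_k=E_{k-1}/E_k$ is a $\lambda_k$-dimensional subspace of $z^{-1}E_k/E_k$. It is a tower of Grassmann bundles over $C$. The bundle $E_0$ has degree zero. Let $Y^\circ\subset Y$ be the open set where it is trivial.

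\begin{lemma}\label{torsor}
There is a $\T$-equivariant map $Y^\circ\to X$, compatible with the $T_k$, which is a torsor under a unipotent group. Hence it induces isomorphisms on equivariant Chow rings and cohomology.
\end{lemma}
\begin{proof}
On $Y^\circ$ there is a unique isomorphism $E_0\cong\OO^n$ equal to the identity at $\infty$. It carries the $E_k$ and $F^j=E_m\cap\langle e_{j+1},\dots,e_n\rangle$ to a point of $X$.

Conversely, given a point of $X$, put $L'=\sum_jF^{j-1}(-\nu_j\cdot0)$. The flag induced on $L'$ has quotients $\OO(-\mu_j-\nu_j)$. Since $\mu+\nu$ is strictly decreasing, it is the Harder--Narasimhan flag, and $L'\cong L$. The group $\operatorname{Aut}L$ maps onto the stabilizer of the flag at $\infty$. So the isomorphisms $L'\to L$ equal to the identity at $\infty$ form a torsor under the unipotent group $\{g\in\operatorname{Aut}L:g(\infty)=1\}$. Choosing one is the same as realizing the $E_k$ as a point of $Y^\circ$. Both constructions work in families.
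\end{proof}

\section{Equivariant Chow Rings of Bow Varieties}\label{schow}

We use the equivariant Chow groups of \cite{EG}. By Lemma~\ref{torsor}, $CH^*_\T(X)$ is the quotient of $CH^*_\T(Y)$ by the classes supported where $E_0$ is unstable. Obtaining relations from the unstable locus is the idea behind Mumford's relations for moduli of bundles; see \cite{EK}. Here we can compute all such classes.

A bundle of degree zero is nontrivial exactly when it has a nonzero map to $\OO(-\infty)$. For $E_0$, such a map is a $\C[z^{\pm1}]$-linear functional $\sigma$ with $\sigma(e_j)\in z^{-1}\C[z^{-1}]$ and $\sigma(E_0)\subset\C[z]$. Let $\Theta$ be the variety of pairs $(E_\bullet,[\sigma])$. It is closed in $Y\times\PP\Hom(L,\OO(-\infty))$.

A \textbf{type} is a tuple $\tau=(i;o_0,\dots,o_m)$ with
\[1\le i\le n,\qquad o_0\ge0,\qquad o_k-o_{k-1}\in\{0,1\},\qquad o:=o_m\le N+m.\]
Put $K=\{k:o_k>o_{k-1}\}$. Let $Z_\tau\subset\Theta$ be the closed set where $\sigma(e_j)=0$ for $j>i$ and $\sigma(E_k)\subset z^{o_k}\C[z]$ for all $k$. Let $\Theta_\tau\subset Z_\tau$ be the open set where $\sigma(e_i)\ne0$ and each $o_k$ is the exact order of vanishing of $\sigma(E_k)$ at $0$.

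If $i$ is the last index with $\sigma(e_i)\ne0$, then $\sigma(f_i)=z^{\mu_i}\sigma(e_i)$ is a nonzero polynomial of degree less than $\mu_i$. So $\sigma(E_m)$ vanishes to order less than $\mu_i$, and the $\Theta_\tau$ partition $\Theta$. Moreover $Z_\tau\setminus\Theta_\tau$ is a union of other pieces $\Theta_{\tau'}$ with $i'\le i$ and $o'_k\ge o_k$ for all $k$.

Let $\Sigma_\tau$ be the space of functionals with $\sigma(e_j)=0$ for $j>i$ and
\[\sigma(e_j)\in\langle z^r: o-\mu_j-\nu_j\le r\le-1\rangle\quad\text{for }j\le i.\]
These satisfy $\sigma(L)\subset z^o\C[z]$, and hence $\sigma(f_j)\in z^{o-\nu_j}\C[z]$. Inside $Y\times\PP(\Sigma_\tau)$, the set $Z_\tau$ is cut out by the following successive equations.
\begin{itemize}
\item[(E1)] For $j=i,\dots,1$, the coefficients of $z^{o-\nu_j},\dots,z^{o-1}$ in $\sigma(f_j)$ vanish.
\item[(E2)] For $k\notin K$ in decreasing order, the map $T_k\to\C z^{o_k-1}$ induced by $\sigma$ vanishes.
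\end{itemize}
No equation is needed for $k\in K$, because $zE_{k-1}\subset E_k$. Each equation is a section of a vector bundle on the zero locus of the previous ones. Iterating localized top Chern classes gives a class $\zeta_\tau\in CH^\T_*(Z_\tau)$. Put $t=c_1(\OO(1))-\hbar$.

\begin{lemma}\label{strata}
The classes $\zeta_\tau$ generate $CH_*^\T(\Theta)$ as a $\Lambda[t]$-module.
\end{lemma}
\begin{proof}
Let $\Theta_\tau$ be nonempty, so that $o<\mu_i$. We solve the equations along $\Theta_\tau$.

The equations (E1) for $j=i$ set some coordinates equal to zero. They leave a nonzero polynomial $\psi=\sigma(f_i)\in\langle z^o,\dots,z^{\mu_i-1}\rangle$, taken up to scale.

For $j<i$, by \eqref{basis},
\[\sigma(f_j)=z^{\mu_j}\sigma(e_j)+\sum_{l>j}c_{lj}\,\sigma(f_l).\]
This is linear in the new variables $\sigma(e_j)$ and $c_{lj}$, and the resulting map to $z^{o-\nu_j}\C[z]/z^o\C[z]$ is onto. Indeed the first term gives all negative powers of $z$. The term $c_{ij}\psi$ gives polynomials of every order $0,\dots,o-1$, since $\nu_j-\nu_i>N$. So each of these steps produces a vector bundle.

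Next we choose $T_m,\dots,T_1$. Where $\sigma(E_k)$ has exact order $o_k$, the functional induced by $\sigma$ on $z^{-1}E_k/E_k$ is nonzero. If $k\notin K$, then (E2) cuts out, transversally, the Grassmann bundle of its kernel. If $k\in K$, we take the open complement of that Grassmann bundle.

Thus all equations are transversal along $\Theta_\tau$, and $\zeta_\tau$ restricts to $[\Theta_\tau]$. Also $\Theta_\tau$ is obtained from a projective space by passing to vector bundles, Grassmann bundles with tautological bundles $T_k$, and open subsets. So $\Lambda[t]$ maps onto $CH_\T^*(\Theta_\tau)$. The lemma follows from the excision sequence by induction on $\tau$.
\end{proof}

\begin{lemma}\label{push}
The pushforward of $\Lambda[t]\zeta_\tau$ to $Y$ is the image of the ideal
\[\Bigl\langle R_{i,K}(t+o_0\hbar)\prod_{j\le i}[t-a_j]_{o_0}\Bigr\rangle_-.\]
\end{lemma}
\begin{proof}
The functional $e_j\mapsto z^r$ has weight $r\hbar-a_j$. So pushforward from $\PP(\Sigma_\tau)$ divides by
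\[\prod_{j\le i}\ \prod_{r=o-\mu_j-\nu_j}^{-1}\bigl(t-a_j+(r+1)\hbar\bigr)\]
and takes the coefficient of $t^{-1}$. Since $f_j$ has weight $a_j+\mu_j\hbar$, the Euler class of (E1) is the same product with upper limit $o-\mu_j-1$. The ratio of the two is $\prod_{j\le i}[t-a_j]_{o-\mu_j}$. The Euler class of (E2) is $\prod_{k\notin K}P_k(t+o_k\hbar)$.

Therefore $t^d\zeta_\tau$ is sent to the coefficient of $t^{-d-1}$ in the product of the last two expressions. Now use $o_k=o_0+|K\cap[1,k]|$ and $[u]_{o_0+s}=[u]_{o_0}[u+o_0\hbar]_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chow}]
Let $I=\sum\pol{R_{i,K}}$. The ideal $\pol f$ does not change when $t$ is translated, and does not grow when $f$ is multiplied by a polynomial. Every pair $(i,K)$ comes from a type with $o_0=0$. So by the two lemmas, the image of $CH_*^\T(\Theta)$ in $CH_\T^*(Y)$ is the image of $I$.

Over each locus where $\dim\Hom(E_0,\OO(-\infty))$ is constant, the map $\Theta\to Y\setminus Y^\circ$ is the projectivization of a vector bundle. It is therefore surjective on Chow groups, and $CH^*_\T(X)=CH^*_\T(Y)/I$.

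It remains to see that the relations of $Y$ lie in $I$. Write $\chi(W)$ for the polynomial whose roots are the Chern roots of $W$. By the Grassmann bundle theorem, $CH^*_\T(Y)$ is the quotient of $\Lambda$ by the ideals $\pol{\chi(z^{-1}E_k/E_k)/P_k}$. In $K$-theory,
\[z^{-1}E_k/E_k=z^{-1}E_m/E_m+\sum_{l>k}(z^{-1}T_l-T_l).\]
This gives
\[\frac{\chi(z^{-1}E_k/E_k)}{P_k(t)}=\frac1{P_k(t)}\prod_{l>k}\frac{P_l(t+\hbar)}{P_l(t)}\prod_j\bigl(t-a_j+(1-\mu_j)\hbar\bigr)=\frac{R_{n,\{k\}}}{R_{n,\emptyset}}.\]
The series $R_{n,\emptyset}$ is monic of degree zero, so it equals $1$ modulo $I$. Hence the displayed series is a polynomial modulo $I$, which proves the presentation.

For the cycle map we argue as in \cite{To}. The lowest weight part of equivariant Borel--Moore homology has the same right exact excision sequence and the same bundle formulas as Chow groups. So the proofs above show that the rational cycle map to it is onto for each $\Theta_\tau$, then for $\Theta$, and then for $Y\setminus Y^\circ$. It is bijective for $Y$. Comparing the two excision sequences shows that it is bijective for $Y^\circ$. As $Y^\circ$ is smooth, its target is the pure part of $H_\T^*(Y^\circ)$. All the arguments apply equally to $A$.
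\end{proof}

\begin{example}
Let $\lambda=(1,1)$ and $\mu=(0,2)$, and write $P_1=t-a_2-v$. We get
\[CH_\T^*(X)=\Z[a_1,a_2,\hbar,v]\big/\bigl(v(v-\hbar),\ v(a_2-a_1+\hbar)\bigr).\]
The torsion class $v$ accounts for the failure of injectivity found for this variety in \cite[\S5]{Ji}.
\end{example}

\section{Torus Fixed Points on the Mirror}\label{smirror}

In this section all $\lambda_k$ are positive. The mirror diagram exchanges triangles and two-way parts. Its two-way parts join spaces $U_0,\dots,U_n$ with $\dim U_j=\mu_{j+1}+\dots+\mu_n$. Consider the scheme of scalars $a_j$ and maps $p_j:U_{j-1}\to U_j$, $q_j:U_j\to U_{j-1}$, for $1\le j\le n$, subject to
\[p_jq_j+a_j=q_{j+1}p_{j+1}+a_{j+1}\qquad(1\le j<n).\]
Let $\mathfrak M_\mu$ be its affine quotient by $\prod_{j\ge1}GL(U_j)$, and put $y=q_1p_1+a_1\in\gl_N$. By \cite[\S2]{Ji}, the triangles of the mirror form the variety $GL_N\times S_\lambda$. So the affine mirror is
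\[X^!=\mathfrak M_\mu\times_{\gl_N}S_\lambda,\]
and $A^!$ is the torus of block scalar matrices. We keep the scheme structure. In general $X^!$ is not flat over the space of the $a_j$.

Put $\Delta_s(y)=\det(t-y)\wedge^s(t-y)^{-1}$. Up to sign, its entries are the minors of $t-y$ of size $N-s$. For a matrix $f$, the ideal $\pol f$ is formed from all its entries.

\begin{proposition}\label{equations}
The map $(a,y):\mathfrak M_\mu\to\mathbb A^n\times\gl_N$ is a closed embedding, with ideal
\[\sum_{i=1}^n\sum_{s=0}^N\Bigl\langle\Delta_s(y)\prod_{j\le i}(t-a_j)^{s-\mu_j}\Bigr\rangle_-.\]
\end{proposition}

For nilpotent orbit closures, equations of this kind were conjectured by Tanisaki \cite{Ta} and established by Weyman \cite{We}.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $p=p_1$, $q=q_1$, $N'=N-\mu_1$ and $y'=pq+a_1$. Put $g_{i,s}=\prod_{2\le j\le i}(t-a_j)^{s-\mu_j}$ and $B=\C[a,p,q]$. By induction,
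\[\C[\mathfrak M_\mu]=(B/I')^{GL(U_1)},\qquad I'=\sum_{i\ge2,\ s\le N'}\pol{g_{i,s}\Delta_s(y')}.\]
By the fundamental theorems of invariant theory, $B^{GL(U_1)}$ is $\C[a,y]$ modulo the entries of $\wedge^{N'+1}(y-a_1)$. Define
\[\Gamma_s=(t-a_1)^{-\mu_1}\det(t-y)\wedge^s\frac{y-a_1}{t-y}.\]
Over $B$ we have $\det(t-y)=(t-a_1)^{\mu_1}\det(t-y')$ and $q(t-y')^{-1}p=(y-a_1)(t-y)^{-1}$. So over $B$,
\begin{equation}\label{gamma}
\Gamma_s=\wedge^sq\circ\Delta_s(y')\circ\wedge^sp,
\end{equation}
which is a polynomial in $t$ and is zero for $s>N'$. Conversely, over $\C[a,y]$ the coefficient of $t^{-1}$ in $\Gamma_{N'+1}$ is $\wedge^{N'+1}(y-a_1)$. Hence $B^{GL(U_1)}=\C[a,y]/\sum_s\pol{\Gamma_s}$.

We next find the invariants in $I'$. For any vector space $U$, let $\iota_{s,u}:\End\wedge^uU\to\End\wedge^sU$ be the wedge product with the identity, normalized by
\[\wedge^s(\epsilon+M)=\sum_{u\le s}\epsilon^{s-u}\iota_{s,u}(\wedge^uM).\]
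Replacing $M$ by $\epsilon+M$ in $\det(t-y'+M)=\sum_s\tr(\Delta_s(y')\wedge^sM)$ gives
\begin{equation}\label{trace}
\tr\bigl(\Delta_s(y')\,\iota_{s,u}\Xi\bigr)=\tfrac1{(s-u)!}\,\partial_t^{s-u}\tr\bigl(\Delta_u(y')\,\Xi\bigr).
\end{equation}
By the first fundamental theorem, the covariants of $(p,q)$ with values in $\End\wedge^sU_1$ are generated over the invariants by the elements $\iota_{s,u}(\wedge^up\circ\Xi\circ\wedge^uq)$, with $\Xi\in\End\wedge^uU_0$ constant. By complete reducibility, the invariants in $I'$ are obtained by pairing its generators with covariants. By \eqref{gamma} and \eqref{trace}, they form the ideal
\[\sum_{i\ge2,\ u\le s\le N'}\pol{g_{i,s}\partial_t^{s-u}\Gamma_u}.\]
The operator $g_{i,s}\circ\partial_t^{s-u}\circ g_{i,u}^{-1}$ has polynomial coefficients, so the terms with $u=s$ suffice. We conclude that the ideal of $\mathfrak M_\mu$ is $\sum_{i\ge1,s}\pol{g_{i,s}\Gamma_s}$.

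Finally, $\frac{t-a_1}{t-y}=1+\frac{y-a_1}{t-y}$ gives
\[(t-a_1)^{s-\mu_1}\Delta_s(y)=\Gamma_s+\sum_{u<s}\iota_{s,u}\Gamma_u.\]
Since $g_{i,s}/g_{i,u}$ is a polynomial, induction on $s$ lets us replace $\Gamma_s$ by the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hikita}]
The fixed subscheme of $A^!$ in $S_\lambda$ consists of the block diagonal companion matrices. Call their characteristic polynomials $P_1,\dots,P_m$. Then $\mathbb A^n\times S_\lambda^{A^!}=\operatorname{Spec}((\Lambda/\hbar)\otimes\C)$, and $(X^!)^{A^!}$ is cut out in it by Proposition~\ref{equations}.

Row and column operations over $\Lambda[t]$ turn $t-y$ into $\operatorname{diag}(1,\dots,1,P_1,\dots,P_m)$. So the entries of $\Delta_s(y)$ generate the same ideal of $\Lambda[t]$ as the products $\prod_{k\notin K}P_k$ with $|K|=\min(s,m)$. The equations with $s>m$ follow from those with $s=m$. Those with $s\le m$ are the relations of Theorem~\ref{chow} at $\hbar=0$.
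\end{proof}

\section{Equivariant Cohomology of Pointful Bow Varieties}\label{scoh}

\subsection{Weights and fixed loci}

Let a torus $S$ act on a smooth variety $Z$. Put
\[H_S^{[e]}(Z)=\bigoplus_k\operatorname{gr}^W_{k+e}H^k_S(Z).\]
This is a finitely generated graded $H_S^*(pt)$-module, and it is zero for $e<0$. We call $H^*_S(Z)$ \textbf{pure} if it is also zero for $e>0$. By Theorem~\ref{chow}, the Kirwan map of $X$ for $\T$ or $A$ is onto exactly when its target is pure.

\begin{lemma}\label{weights}\leavevmode
\begin{itemize}
\item[(a)] If $H^*_{S'}(Z)$ is pure (resp.\ even) for a subtorus $S'$, then so is $H^*_S(Z)$.
\item[(b)] Let $r=\dim S$, and suppose $H_S^{[e]}(Z)=0$ for $e>e_0$. Then $H^{[e]}(Z)=0$ for $e>e_0+r$, and $H^{[e_0+r]}(Z)$ is isomorphic to the socle of $H_S^{[e_0]}(Z)$.
\item[(c)] If $H_S^*(Z)$ is pure (resp.\ even), then so is $H_S^*(Z^{S'})$ for every subtorus $S'$.
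\item[(d)] If $H_S^*(Z^{S'})$ is pure for all nontrivial subtori $S'$, then $H_S^{[e]}(Z)$ is finite dimensional for $e>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S'$ be the kernel of a primitive character $\alpha$. The Gysin sequence embeds $H^*_S(Z)/\alpha$ in $H^*_{S'}(Z)$, and gives
\[0\to H_S^{[e]}(Z)/\alpha\to H_{S'}^{[e]}(Z)\to\ker\bigl(\alpha\mid H_S^{[e-1]}(Z)\bigr)\to0.\]
Iteration and Nakayama's lemma give (a) and (b).

For any $S'$, the localization theorem says that $H_S^*(Z)\to H_S^*(Z^{S'})$ becomes an isomorphism after inverting the characters which are nontrivial on $S'$. This map is strict for weights. These characters are not zero divisors on $H_S^*(Z^{S'})\cong H_{S/S'}^*(Z^{S'})\otimes H_{S'}^*(pt)$ or on its associated graded, which gives (c).

For (d), take a homogeneous prime other than the augmentation ideal. The characters it contains cut out a nontrivial subtorus $S'$. By localization, $H_S^{[e]}(Z)$ vanishes at this prime for $e>0$. So it is supported at the origin.
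\end{proof}

\subsection{An explicit calculation of odd classes}

For zastava spaces, the link between circle fixed points and Richardson varieties is known; see \cite{BFN2}. The next lemma is a version for $X$.

Let $\gamma\in\Z^n$ be such that $\gamma$ and $\gamma+\mu$ each have distinct entries. Let $u(j)$ and $w(j)$ be the ranks of their $j$-th entries in increasing order, and renumber the basis by $\epsilon_{u(j)}=e_j$. For a subspace $W\subset\C^n$, let $\min W$ (resp.\ $\max W$) be the set of first (resp.\ last) nonzero positions of its nonzero vectors in the basis $\epsilon$. The flags $F$ in $\C^n$ with
\begin{equation}\label{rich}
\min F^j=\{u(l):l>j\},\qquad\max F^j=\{w(l):l>j\}
\end{equation}
form the open Richardson variety $Z_\gamma=(B^-uw_0B\cap Bww_0B)/B$.

\begin{lemma}\label{circle}
Suppose there are strictly increasing sequences $\gamma^0,\dots,\gamma^m$, starting with the rearrangement of $\gamma$ and ending with that of $\gamma+\mu$, such that $\gamma^k-\gamma^{k-1}$ is a $\{0,1\}$-vector with sum $\lambda_k$. Then $Z_\gamma$ is $A$-equivariantly isomorphic to an open and closed subset of the fixed locus of the circle $\{a=\gamma\hbar\}$ in $X$.
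\end{lemma}
\begin{proof}
Consider the open and closed part of the fixed locus where $E_k/zE_k$ has weights $\gamma^k$ for all $k$. Since these weights are distinct, each $E_k$ is determined by $E_{k-1}$. Thus $E_k=\bigoplus_pz^{\gamma_p^k-\gamma^0_p}\C[z]\epsilon_p$.

An invariant subbundle of $E_m$ is determined by its fibre $W$ at $z=1$. It is generically spanned by the vectors $\sum_pv_pz^{-\gamma^0_p}\epsilon_p$ with $v\in W$. Its fibre at $\infty$ is $\langle\epsilon_p:p\in\min W\rangle$, and its degree is
\[\sum_{p\in\min W}\gamma_p^0-\sum_{p\in\max W}\gamma_p^m.\]
So the conditions of Proposition~\ref{moduli} become \eqref{rich}.
\end{proof}

\begin{corollary}\label{univ}
Every open Richardson variety in $Fl_n$ is a component of a circle fixed locus in a pointful bow variety with $n$ columns.
\end{corollary}
\begin{proof}
Given $u$ and $w$, take $\gamma_j=u(j)$, $\mu_j=w(j)-u(j)+n$ and $\lambda=(1^{n^2})$. We can pass from $(1,\dots,n)$ to $(n+1,\dots,2n)$ in unit steps by moving the largest entry first.
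\end{proof}

\begin{remark}
Galashin and Lam \cite{GL} identify the equivariant cohomology of these varieties with an extreme part of the Khovanov--Rozansky homology of a class of links that includes all torus knots. So these groups appear in localizations of $H_\T^*(X)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{kirwan}(c)]
By Lemma~\ref{weights}(a) it is enough to treat $\T$. By Lemma~\ref{weights}(c) and Remark~\ref{fixed}, we may assume that $\mu$ is itself one of the two patterns.

In each case we choose $\gamma$ so that $\gamma^m-\gamma^0$ is the reverse of a partition $\kappa\le\mu^+$. Remark~\ref{gale} then supplies the $\gamma^k$ needed in Lemma~\ref{circle}. We also find a nonconstant $A$-invariant invertible function $f$ on $Z_\gamma$. It defines a class in $H^1_\T(Z_\gamma)$, which is nonzero because $d\log f\neq0$ in $H^1(Z_\gamma)$. Lemma~\ref{weights}(c) then shows that $H_\T^*(X)$ is not even.

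For $\mu=(p,q,r)$, take $\gamma=(2,1,0)$, so that $\kappa=(r-2,q,p+2)$. In Pl\"ucker coordinates, $Z_\gamma$ is the open set $x_1x_3x_{12}x_{23}\ne0$ of $Fl_3$. Take $f=x_1x_{23}/(x_3x_{12})$.

For $\mu=(p,q,r,s)$, take $\{\gamma_1,\gamma_2\}=\{2,3\}$ and $\{\gamma_3,\gamma_4\}=\{0,1\}$. In each pair, let the larger $\gamma_j$ go with a weakly larger $\mu_j$. Then $\kappa$ is the rearrangement of $(r-2,s-2,p+2,q+2)$, and $w(j)=u(j)\pm2$. By \eqref{rich}, $F^2$ is the row space of $(1\,|\,M)$ with $M\in GL_2$. The line $F^3\subset F^2$ must have first and last positions $(1,3)$ or $(2,4)$, depending on $\gamma$. In either case it exists exactly when $M_{22}\ne0$, and it is then unique. Dually, $F^1$ exists exactly when $M_{11}\ne0$, and it is then unique. So $Z_\gamma=\{M:M_{11}M_{22}\det M\ne0\}$. Take $f=\det M/(M_{11}M_{22})$.
\end{proof}

\subsection{A general criterion}

Let $G=GL_n$. We use the theorem of Arkhipov, Bezrukavnikov and Ginzburg \cite[\S9]{ABG}; see \cite[Theorem 1.1 and \S8]{AR} for groups with simply connected derived subgroup. It gives an equivalence from the mixed derived category of Iwahori constructible sheaves on the affine Grassmannian $Gr$ to $D^b\mathrm{Coh}^{G\times\C^\times}(T^*Fl_n)$, with the following properties.
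\begin{itemize}
\item For $\xi$ dominant, the $*$-extension $\nabla_\xi$ of the constant perverse sheaf of weight zero on the orbit of $z^\xi$ goes to the line bundle of $\xi$.
\item Convolution with the Satake sheaf $\mathcal S_V$ of a representation $V$ goes to tensoring with $V$.
\item The weight preserving shift $\{1\}=[1](\frac12)$ goes to a shift of the $\C^\times$-grading.
\end{itemize}
The next statement translates this theorem through Lemma~\ref{torsor}.

\begin{proposition}\label{abg}
$\dim H^{[e]}(X)=\dim\Hom_G\bigl(\mathbb V,H^e(T^*Fl_n,\OO(\mu))\bigr)$.
\end{proposition}
\begin{proof}
Take $L$ as the base point of $Gr$ and use the lower triangular Iwahori subgroup. For this choice $-\nu$ and $-\mu-\nu$ are dominant. Let $\rho:Y\to Gr$ send a chain to $E_0$. By the construction of $Y$, the complex $R\rho_*\Q$ is $\mathcal G=\nabla_{-\nu}*\mathcal S_{\mathbb V^*}$, up to a shift $\{j\}$.

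Loop rotation contracts the open set of trivial bundles to the point $\C[z]^n=z^{-\mu-\nu}L$, and $\rho$ is equivariant. So $H^*(Y^\circ)$ is the stalk of $R\rho_*\Q$ at this point. A summand $\Q\{j\}[e]$ of a stalk has weight minus degree equal to $e$. Hodge weights agree with Frobenius weights modulo a large prime, so by adjunction
\[\dim H^{[e]}(X)=\sum_j\dim\Hom\bigl(\mathcal G,\nabla_{-\mu-\nu}\{j\}[e]\bigr).\]
Apply the equivalence, and then the automorphism $g\mapsto(g^{T})^{-1}$ of $G$ to return to our convention for dominance. The right side becomes $\dim\operatorname{Ext}_G^e(\mathbb V\otimes\OO(\nu),\OO(\mu+\nu))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kirwan}(a)]
Scalars act trivially on $X$. So we may test purity with $\bar A=A/\C^\times$, which has dimension $n-1$.

Suppose that $d(\mu_J)<|J|$ for all $J$. We prove that $H_A^*(X(\lambda,\mu))$ is pure for every $\lambda$, pointful or not, by induction on $n$. For $n=1$, $X$ is a point or empty. In general, Remark~\ref{fixed}, the K\"unneth formula and induction verify the hypothesis of Lemma~\ref{weights}(d) for $\bar A$. If purity failed, the top nonzero $H_{\bar A}^{[e_0]}(X)$ would have $e_0\ge1$ and would be finite dimensional. Its socle would be nonzero, so $H^{[e_0+n-1]}(X)\ne0$ by Lemma~\ref{weights}(b). By Proposition~\ref{abg} this contradicts $d(\mu)<n$. Purity for $\T$ follows from Lemma~\ref{weights}(a).

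Conversely, let $X$ be pointful and $H_A^*(X)$ pure. By Remark~\ref{fixed} and Lemma~\ref{weights}(c), it is enough to prove $d(\mu)<n$. By Lemma~\ref{top}, $H^{d(\mu)}(T^*Fl_n,\OO(\mu))$ contains some $V_\kappa$ with $\kappa\le\mu^+$. By Remark~\ref{gale}, $V_\kappa\subset\mathbb V$. So $H^{[d(\mu)]}(X)\ne0$ by Proposition~\ref{abg}. Lemma~\ref{weights}(b) with $e_0=0$ gives $d(\mu)\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kirwan}(b) and (d)]
The hypotheses of Proposition~\ref{bounds} pass to subsequences, so each of them implies the condition in (a). A pointful $X$ has $0\le\mu_j\le m$, which gives the case $m\le3$. The remaining implication in (d) follows from (c).
\end{proof}

\appendix
\section{Line bundles on $T^*Fl_n$}\label{app}

Broer showed that $d(\mu)=0$ exactly when $\mu_j\le\mu_i+1$ for all $i<j$ \cite{Br1}, and he related higher vanishing to Dolbeault cohomology \cite{Br2}. We get the bounds we need from the following combinatorial operation.

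Let $\kappa$ be a multiset of integers, which we call rows. To \textbf{insert} an integer $x$, choose an integer $b$, a set $D$ of rows greater than $b$, and a set $U$ of rows less than $b$, such that
\[b-x=|D|-|U|.\]
Lower the rows in $D$ by one, raise the rows in $U$ by one, and add a new row $b$. The \textbf{gain} of the insertion is $b-x$. Units only move from longer rows to shorter ones, so the result is at most $\kappa\cup\{x\}$ in dominance order.

\begin{lemma}\label{insert}
If $V_\kappa$ occurs in $H^q(Fl_n,\Omega^p(\mu))$, then $\kappa$ arises from the empty multiset by inserting $\mu_n,\dots,\mu_1$ with total gain $q-p$. In particular $\kappa\le\mu^+$.
\end{lemma}
\begin{proof}
Use the fibration $Fl_n\to\PP^{n-1}$, the filtration of $\Omega^p$ by base degree, and the Leray spectral sequence. By induction it suffices to treat $H^{q'}(\PP^{n-1},\Omega^{p'}\otimes\mathcal E)$, where $\mathcal E$ is the irreducible homogeneous bundle of weight $(\mu_1;\kappa')$.

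By Pieri's rule, $\Omega^{p'}\otimes\mathcal E$ is a sum of bundles of weights $(\mu_1-p';\sigma)$, where $\sigma$ is obtained from $\kappa'$ by raising a set $S$ of $p'$ rows by one. By Bott's theorem, the $H^{q'}$ of such a bundle is zero unless
\[\kappa=(\sigma_1-1,\dots,\sigma_{q'}-1,\ \mu_1-p'+q',\ \sigma_{q'+1},\dots,\sigma_{n-1})\]
is weakly decreasing, and it is then $V_\kappa$. This is an insertion of gain $q'-p'$, with $D=[1,q']\setminus S$ and $U=S\setminus[1,q']$.
\end{proof}

\begin{lemma}\label{top}
We have $d(\mu)=\max\{q-p:H^q(Fl_n,\Omega^p(\mu))\ne0\}$. Moreover $H^{d(\mu)}(T^*Fl_n,\OO(\mu))$ contains some $V_\kappa$ with $\kappa\le\mu^+$.
\end{lemma}
\begin{proof}
Let $\tilde{\mathfrak g}\subset Fl_n\times\mathfrak g$ be the Grothendieck resolution, which is proper over $\mathfrak g\times\mathfrak t$. Then $M=R\Gamma(\tilde{\mathfrak g},\OO(\mu))$ is a complex of graded $\C[\mathfrak g\times\mathfrak t]$-modules with finitely generated cohomology. Let $d$ be its top degree.

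The map $\tilde{\mathfrak g}\to\mathfrak t$ is flat, with fibre $T^*Fl_n$ over $0$. Also $\tilde{\mathfrak g}$ is the zero locus of a regular section of the tangent bundle of $Fl_n$, and this section vanishes over $0\in\mathfrak g$. Using its Koszul complex, we get
\[M\otimes^L_{\C[\mathfrak t]}\C=R\Gamma(T^*Fl_n,\OO(\mu)),\qquad M\otimes^L_{\C[\mathfrak g]}\C=\bigoplus_pR\Gamma(Fl_n,\Omega^p(\mu))[p].\]
Both complexes vanish above degree $d$. In degree $d$ both map onto $H^d(M)\otimes_{\C[\mathfrak g\times\mathfrak t]}\C$, which is nonzero by Nakayama's lemma. This proves the formula. The two top groups share a constituent, and Lemma~\ref{insert} applies to it.
\end{proof}

\begin{proposition}\label{bounds}
We have $d(\mu)<n$ in each of the following cases:
\begin{itemize}
\item[(i)] $\mu_j\le\mu_i+3$ for all $i<j$;
\item[(ii)] $\mu$ avoids the patterns of Theorem~\ref{kirwan}(c), and $n\le3$;
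\item[(iii)] $\mu$ avoids these patterns, and its entries differ pairwise by at least $2n$.
\end{itemize}
\end{proposition}
\begin{proof}
By the two lemmas, it suffices to bound the total gain by $n-1$.

(i) Put $\theta_i=3+\min(\mu_1,\dots,\mu_{i-1})$, with $\theta_1=\infty$. After inserting $\mu_n,\dots,\mu_i$, all rows are at most $\theta_i$. Let $s_i$ be the number of rows equal to $\theta_i$, and let $\delta_i$ be the number of rows minus the gain so far. We prove $\delta_i\ge\max(1,s_i)$ by descending induction. This is clear for $i=n$. Now insert $\mu_i$ with gain $g$. Beforehand all rows are at most $\theta_{i+1}=\min(\theta_i,\mu_i+3)$, so at most $s_{i+1}$ of them equal $\theta_i$.

If $g\le0$, then $\delta_i\ge\delta_{i+1}+1$. A new or raised row can equal $\theta_i$ only if $b=\theta_i$. In that case $D=\emptyset$, and $\mu_i\le\theta_i$ forces $U=\emptyset$. So $s_i\le s_{i+1}+1$.

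If $g\ge1$, then $D\ne\emptyset$, so $b<\theta_{i+1}$. Hence $g\le2$ and $s_i\le s_{i+1}$, which settles $g=1$. If $g=2$, then $D$ has at least two rows, all equal to $\mu_i+3=\theta_{i+1}$. So $\delta_{i+1}\ge s_{i+1}\ge2$ and $s_i\le s_{i+1}-2$, while $\delta_i=\delta_{i+1}-1$. The claim follows, and $\delta_1\ge1$ is the desired bound.

(ii) The $k$-th insertion gains at most $k-1$. So a total gain of at least $n$ requires $n=3$ and gains $0,1,2$. The gain $1$ forces $\mu_3\ge\mu_2+2$ and creates the row $\mu_2+1$. The gain $2$ then forces $\mu_2+1>\mu_1+2$. This is the first pattern.

(iii) Every row stays within $n-1$ of the entry that created it. So the row of $\mu_j$ can belong to $D$ at the insertion of $\mu_i$ only if $i<j$ and $\mu_i<\mu_j$. The total gain is therefore at most the number of such pairs. These pairs are the edges of a permutation graph, and such a graph has no induced cycle of length five or more. A triangle gives the first pattern, and an induced $4$-cycle gives the second. Hence the graph is a forest and has at most $n-1$ edges.
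\end{proof}

\end{document}
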